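\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}

\newcommand{\ch}{\textsc{Consensus-halving}}
\newcommand{\ns}{\textsc{Necklace-splitting}}
\newcommand{\dhs}{\textsc{Discrete Ham Sandwich}}
\newcommand{\tucker}{\textup{2D-}\textsc{Tucker}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sv}{\mathbf{s}}
\DeclareMathOperator{\sgn}{sgn}

\title{Splitting Necklaces and Bisecting Ham Sandwiches:\\ A Short Proof of PPA-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Filos-Ratsikas and Goldberg that \ch\ with inverse-polynomial precision is PPA-complete, and that so are two-thief \ns\ and \dhs. Earlier proofs first convert the two-dimensional Tucker problem into a high-dimensional one. We reduce from the two-dimensional problem directly, using one kind of gate, nine copies of a circuit and two free cuts. The idea is to write each coordinate in a Gray code that all nine copies compute together. The proof works for the constant precision $1/500$.
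\end{abstract}

\paragraph{Keywords:} PPA; consensus halving; Tucker's Lemma; Gray codes

\section{Introduction}\label{sec:intro}

Papadimitriou~\cite{Pap} defined the class PPA to describe the search problems whose solutions exist because a finite graph has an even number of odd-degree vertices. Its defining problem gives a circuit that describes an exponentially large graph of maximum degree two, together with one leaf, and asks for a second leaf. For over twenty years, every problem known to be complete for PPA had some kind of circuit in its input. Filos-Ratsikas and Goldberg found the first exception, \ch~\cite{FG18}, and then showed in~\cite{FG19} that the two problems below are also PPA-complete. The purpose of this paper is to give a much simpler proof of the results of~\cite{FG19}.

\begin{definition}[Necklace Splitting]
An instance of \ns\ is a string of beads in $n$ colours, with an even number of each colour. A solution cuts the string in at most $n$ places and hands the pieces to two thieves, so that each thief receives half of every colour.
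\end{definition}

\begin{definition}[Discrete Ham Sandwich]
An instance of \dhs\ is a list of nonempty finite sets $P_1,\ldots,P_n\subset\mathbb{Z}^n$. A solution is a hyperplane such that each of its two open sides contains at most half of every $P_i$.
\end{definition}

Solutions always exist, by~\cite{GW85,AW86} for the first problem and by the Ham Sandwich Theorem~\cite{ST42} for the second. The hardness of both follows easily from that of $\eps$-\ch\ (Definition~\ref{def:ch}), provided that $\eps$ is at least inverse-polynomial. The reduction of~\cite{FG18} starts from \tucker, which Aisenberg, Bonet and Buss~\cite{ABB} proved PPA-complete. It locates a point of an exponentially fine grid by the positions of two cuts, and so needs an exponentially small $\eps$. To reach inverse-polynomial $\eps$, the proof in~\cite{FG19} folds the grid into a cube of high dimension and constant width by a \emph{snake embedding}, and then places that cube in a high-dimensional M\"obius strip.

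\medskip
\noindent\textbf{Further Related Work:}
Filos-Ratsikas, Hollender, Sotiraki and Zampetakis~\cite{FHSZ} simplified the second of these steps considerably and removed the M\"obius strip. Deligkas, Fearnley, Hollender and Melissourgos~\cite{DFHM} proved hardness for every constant $\eps<1/5$, and Liu, Xing and Yan~\cite{LXY} have recently raised this to $\eps<1/3$. All three papers depend on the hardness of a high-dimensional Tucker problem, which is obtained by a snake embedding. Indeed, it is remarked in~\cite[Section~3]{DFHM} that passing to high dimension appears to be needed even for inverse-polynomial $\eps$. The proof below omits that stage, and the reduction that remains has constantly many free cuts and circuit copies. Our constant is weaker than those of~\cite{DFHM,LXY}; the contribution is the proof.

\section{Problems and Results}\label{sec:results}

\begin{definition}[$\eps$-Consensus Halving~\cite{SS03,FG18}]\label{def:ch}
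An instance consists of $n$ agents with probability measures $\mu_1,\ldots,\mu_n$ on an interval $A$, whose densities are explicitly given rational step functions. A solution is a labelling $\sigma:A\to\{+1,-1\}$ that changes sign at no more than $n$ points, called \emph{cuts}, and satisfies $\bigl|\int_A\sigma\,d\mu_i\bigr|\le\eps$ for every $i$.
\end{definition}

\begin{theorem}\label{thm:main}
$\eps$-\ch\ is PPA-complete for $\eps=1/500$. Hardness holds for instances in which $A$ is made up of $O(n)$ unit intervals, and each agent's density, before normalisation, equals an integer between $0$ and $240$ on each of them.
\end{theorem}

A solution for a smaller $\eps$ is also a solution for $1/500$, and membership in PPA holds for all $\eps>0$~\cite{FFGZ}. So Theorem~\ref{thm:main} gives PPA-completeness for every inverse-polynomial $\eps\le 1/500$, which includes the main theorem of~\cite{FG19}. The only result that our hardness proof takes from the literature is the hardness of \tucker\ (Theorem~\ref{thm:abb}), on which all the earlier proofs also rest.

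The other two results of~\cite{FG19} follow by known reductions~\cite{FG18,FG19,Mat}, which we include for completeness.

\begin{theorem}\label{thm:nsdhs}
\ns\ and \dhs\ are PPA-complete.
\end{theorem}

\begin{proof}
Appendix~\ref{sec:inppa} shows that \dhs\ is in PPA, so two reductions suffice.

\emph{From \ch\ to \ns.}
Take an instance as in Theorem~\ref{thm:main}, and divide each unit interval into $Q=480n/\eps$ equal slots. In a slot where agent $i$ has unnormalised density $w$, put $w$ beads of colour $i$. Empty slots have no value to anyone and can be ignored. The number of beads of each colour is a positive multiple of the even number $Q$. Given a splitting, label each slot by the thief who receives its first bead. This labelling has at most $n$ cuts, and it differs from the splitting in at most $n$ slots. Hence at most $240n$ beads of any colour change hands, and $|\int\sigma\,d\mu_i|\le 480n/Q=\eps$.

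\emph{From \ns\ to \dhs.}
If the $t$-th bead has colour $i$, put $(t,t^2,\ldots,t^n)$ into $P_i$. A solution gives a nonzero polynomial $q$ of degree at most $n$ that is positive on at most half of the beads of each colour, and negative on at most half. Give the beads with $q(t)>0$ to one thief and those with $q(t)<0$ to the other, and use those with $q(t)=0$ to make all shares exact. If this needed more than $n$ cuts, some beads $t_0<\cdots<t_{n+1}$ would alternate between the thieves. Since $\deg q\le n$, Lagrange interpolation gives
\[
\sum_{a=0}^{n+1}\frac{q(t_a)}{\prod_{b\ne a}(t_a-t_b)}=0 .
\]
The denominators alternate in sign, so the terms are all nonnegative or all nonpositive. They therefore all vanish, and $q$ has $n+2$ roots, which is impossible.
\end{proof}

\subsection{Overview of the proof}\label{sec:overview}

Two unit intervals at the left end of $A$ supply two real numbers. Agents acting as gates expand these into the digits of a grid point, and evaluate nine copies of the Tucker labelling there. Two further agents require the nine labels to cancel, which forces opposite labels at neighbouring grid points. Every gate uses up one cut, so only two cuts are free to go elsewhere.

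\subsubsection{Ideas from earlier work}

This outline comes from~\cite{FG18,FG19}, as does the use of a reference sign that tells each copy which label means ``true''. Agents were first used as gates in~\cite{FFGZ}. From~\cite{FHSZ} we take the representation of a number by the signed length of an interval, the separate reference interval for each copy, and the argument that a misplaced cut puts the point on the boundary of the grid. Our gate is a variant of those in~\cite{FHSZ,DFHM}. Writing Tucker labels as sign vectors is from~\cite{DFHM}, and giving the copies slightly different thresholds is the sampling technique of~\cite{DGP,CDT}.

\subsubsection{What is new}

Suppose that each copy extracted the digits of a coordinate on its own. The errors in its gates would grow exponentially, and different copies would arrive at distant grid points. We avoid this by extracting the digits only once. Each coordinate is expanded into a sequence of real numbers, one per digit, and all copies read the same sequence. The errors then affect which grid point is represented, but that does no harm, because all we need is that the copies agree.

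Two things could still go wrong, and each has a classical remedy. First, the copies may round a number to different digits. We use a Gray code~\cite{Gray}, in which at most one digit is in doubt and its two readings give neighbouring points; Gray codes serve the same purpose in hardware~\cite{FFL}. Second, a free cut may corrupt a gate of the shared computation. We let each number be the sum of nine gate outputs, one from each copy, as in von Neumann's multiplexing~\cite{vN}.

Our code folds an interval in three, as does the snake embedding of~\cite{CDT,FG19}. The saving is that the gates keep the sequence on the folded path. There is no surrounding cube to be labelled, and there are no new labels or boundary conditions.

\section{Tucker's problem and a Gray code}\label{sec:gray}

For $m\ge2$, let $\Gamma$ be the set of $m$ equally spaced points from $-1$ to $1$, and let $\delta=2/(m-1)$ be their spacing.

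\begin{definition}\label{def:tucker}
An instance of \tucker\ consists of $m$, written in binary, and a Boolean circuit computing a map $\lambda:\Gamma^2\to\{+1,-1\}^2$. The circuit is syntactically constrained so that $\lambda(-z)=-\lambda(z)$ whenever a coordinate of $z$ is $\pm1$. A solution is a pair $z,z'\in\Gamma^2$ with $\|z-z'\|_\infty\le\delta$ and $\lambda(z)=-\lambda(z')$.
\end{definition}

This is the usual problem, with the grid rescaled and the labels $\pm1$ and $\pm2$ renamed $\pm(1,1)$ and $\pm(1,-1)$.

\begin{theorem}[Aisenberg, Bonet and Buss~\cite{ABB}]\label{thm:abb}
\tucker\ is PPA-complete.
\end{theorem}

We represent each coordinate by a sequence of the following kind.

\begin{definition}[Chain]\label{def:chain}
A real number $s$ is \emph{critical} if $1\le|s|\le3$, and \emph{saturated} if $|s|\ge5$. A sequence of reals $\sv=(s_1,\ldots,s_k)$ is a \emph{chain} if, for every $i<k$:
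\begin{itemize}[nosep]
\item if $s_i$ is critical, then $s_{i+1}$ is saturated and has the same sign as $s_i$;
\item if $s_i$ is saturated, then $s_{i+1}$ is saturated and has the opposite sign.
\end{itemize}
\end{definition}

Nothing is required of $s_{i+1}$ in the other cases. Every entry after a critical one is saturated, so \emph{a chain has at most one critical entry}.

Given a threshold $c\in(1,3)$, the \emph{digit} of a number $s$ is $\sgn(s)$ if $|s|>c$, and $0$ otherwise. We decode sequences by setting $D_c(\emptyset)=0$ and
\begin{equation}\label{eq:decode}
D_c(s_1,\ldots,s_k)=\frac{2d+(-1)^d\,D_c(s_2,\ldots,s_k)}{3},\qquad\text{where $d$ is the digit of $s_1$.}
\end{equation}
Thus the first digit selects a third of $[-1,1]$, and the other digits select a point within it, the two outer thirds being traversed backwards. This is the reflected ternary Gray code. On a chain, the choice of threshold hardly matters.

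\begin{lemma}\label{lem:gray}
Let $\sv$ be a chain of length $k\ge1$, and let $c,c'\in(1,3)$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $|D_c(\sv)|\le1$ and $D_c(-\sv)=-D_c(\sv)$.
\item If $s_1$ is saturated, then $D_c(\sv)=\sgn(s_1)\,(1-3^{-k})$.
\item $|D_c(\sv)-D_{c'}(\sv)|\le2\cdot3^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k$. Part (a) is immediate from~\eqref{eq:decode}, since negating $s_1$ negates $d$ and leaves $(-1)^d$ unchanged. As $-\sv$ is also a chain, we may now assume $s_1\ge0$. Call $(s_2,\ldots,s_k)$ the tail. The statements about the tail below also hold when $k=1$, as it then decodes to $0$.

(b) The first digit is $1$. The tail begins with a negative saturated entry, so it decodes to $-(1-3^{1-k})$. Hence $D_c(\sv)=(2+1-3^{1-k})/3=1-3^{-k}$.

(c) If $c$ and $c'$ give $s_1$ the same digit, then the difference is one third of the difference for the tail, and we are done. Otherwise the two digits are $0$ and $1$, and $s_1$ lies between $c$ and $c'$, so it is critical. The tail then begins with a positive saturated entry, and by (b) it decodes to $\tau=1-3^{1-k}$ under both thresholds. The two values are $\tau/3$ and $(2-\tau)/3$, which differ by $2\cdot3^{-k}$.
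\end{proof}

\section{The building-block}\label{sec:gate}

From now on $\eps=1/500$. A \emph{cell} is a subinterval of $A$ of length $1$. Under a labelling $\sigma$, its \emph{value} is the integral of $\sigma$ over it, and we use the same letter for a cell and its value. Values lie in $[-1,1]$, and a cell with no cut in its interior has value $\pm1$.

\begin{definition}[Gate]\label{def:gate}
Let $\ell=\sum_u w_u u$ be a linear form in existing cells $u$, whose weights $w_u$ are nonnegative integers with sum at most $120$. The instruction $g\gets G(\ell)$ appends to $A$ a new \emph{private interval} $J$ of length $243$, and gives the name $g$ to the cell at the centre of $J$. It also creates one agent, whose density before normalisation is $1$ on $J$, is $2w_u$ on each cell $u$, and is $0$ elsewhere.
\end{definition}

\begin{lemma}\label{lem:gate}
In any solution, the interior of $J$ contains a cut. If it contains only one, then
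\begin{equation}\label{eq:gate}
|\ell|\ge1\quad\Longrightarrow\quad g=-\sgn(\ell).
\end{equation}
\end{lemma}

\begin{proof}
The agent's total mass before normalisation is at most $243+240<1/\eps$, so $\bigl|\int_J\sigma+2\ell\bigr|\le1$. Hence $\bigl|\int_J\sigma\bigr|\le241$, and both labels occur in $J$. Suppose that $J$ is cut only once and $\ell\ge1$. Then $\int_J\sigma\le-1$, so the negative part of $J$ has length at least $122$. This part is an interval that reaches one end of $J$, so it covers the central cell. The case $\ell\le-1$ is symmetric.
\end{proof}

\section{Reducing from \tucker\ to \ch}\label{sec:reduction}

Let $(m,\lambda)$ be an instance of \tucker, and let $k=\lceil\log_3m\rceil$, so that
\begin{equation}\label{eq:k}
2\cdot3^{-k}<\delta .
\end{equation}

We first build an ordinary Boolean circuit $B$, of polynomial size, from NOR gates. Its input describes the digits of two sequences $\sv,\sv'$ of length $k$. The digit of an entry $s\ne\pm c$ is given by the truth values of ``$s<-c$'' and ``$s<c$''. From the digits, $B$ computes the point $(D_c(\sv),D_c(\sv'))$ by~\eqref{eq:decode}, and rounds each coordinate to a nearest point of $\Gamma$, breaking ties in any fixed way. It outputs the two coordinates of $\lambda$ at the resulting grid point, with ``true'' standing for $+1$. Since $B$ sees only digits, it does not depend on $c$.

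The domain $A$ begins with eleven consecutive cells
\[
x=[0,1],\qquad y=[1,2],\qquad r_j=[j+1,j+2]\quad(j=1,\ldots,9).
\]
The rest of $A$ consists of the private intervals of the gates below. The gates with index $j\in\{1,\ldots,9\}$ form \emph{copy $j$}. This copy has the \emph{reference cell} $r_j$ and the threshold $c_j=1+j/5$.

\begin{enumerate}
\item \textbf{The two chains.} Let $s_1$ be the linear form $9x$. For $i=1,\ldots,k-1$ in turn, create for every $j$ the gates
\[
u_{ij}\gets G(s_i),\qquad t_{ij}\gets G(s_i+4u_{ij}),
\]
and let $s_{i+1}$ be the linear form $t_{i1}+\cdots+t_{i9}$. This defines $\sv=(s_1,\ldots,s_k)$. Define $\sv'$ in the same way, with new gates, starting from $s'_1=9y$.

\item \textbf{Reading the digits.} For every $j$, create $\bar r_j\gets G(r_j)$. For every $j$ and every $i\le k$, create
\[
p_{ij}\gets G(10s_i+10c_jr_j),\qquad q_{ij}\gets G(10s_i+10c_j\bar r_j),
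\]
and likewise $p'_{ij},q'_{ij}$ from $s'_i$.

\item \textbf{Evaluating the labelling.} For every $j$, build a copy of $B$ on the inputs $p_{ij},q_{ij},p'_{ij},q'_{ij}$ ($1\le i\le k$), in which the NOR of two cells $a,b$ is the gate $G(a+b+r_j)$. Let $o_j=(o_{j1},o_{j2})$ be its pair of output cells.

\item \textbf{Feedback.} For $e=1,2$, add an agent whose measure is uniform on the nine cells $o_{1e},\ldots,o_{9e}$.
\end{enumerate}

Each form $s_i$ or $s'_i$ has total weight $9$, and $10c_j$ is an integer no larger than $28$. So every gate has integer weights with sum at most $118$, as Definition~\ref{def:gate} requires. The construction takes polynomial time, and the instance has the form stated in Theorem~\ref{thm:main}.

\section{Completing the Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix a solution $\sigma$. Since $-\sigma$ is also a solution, we may assume that $\sigma=+1$ immediately to the right of the point $2$, where the reference cells begin.

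By Lemma~\ref{lem:gate} we can mark one cut in the interior of each private interval. Call the unmarked cuts \emph{free}. There are two more agents than gates, so \emph{at most two cuts are free}. Call copy $j$ \emph{intact} if no free cut lies in the interior of $r_j$ or of a private interval of that copy. A free cut can spoil only one copy in this way, which gives the following.

\begin{observation}\label{obs:intact}
At least seven copies are intact. In an intact copy $j$, we have $r_j=\pm1$ and every gate satisfies~\eqref{eq:gate}.
\end{observation}

\begin{lemma}\label{lem:chains}
The values of $\sv$ and $\sv'$ are chains.
\end{lemma}

\begin{proof}
Suppose that $i<k$ and $s_i\ge1$; the case $s_i\le-1$ is symmetric. In each intact copy we have $u_{ij}=-1$, so the gate $t_{ij}$ has input $s_i-4$. If $s_i$ is critical, this input is at most $-1$, so $t_{ij}=1$ in at least seven copies and $s_{i+1}\ge7-2=5$. If $s_i$ is saturated, the input is at least $1$, so $t_{ij}=-1$ in at least seven copies and $s_{i+1}\le-5$. The same argument applies to $\sv'$.
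\end{proof}

Call copy $j$ \emph{reliable} if it is intact and no entry of $\sv$ or $\sv'$ has its absolute value in the window $(c_j-\frac1{10},\,c_j+\frac1{10})$. The nine windows are disjoint subsets of $(1,3)$, and each chain has at most one critical entry. So each of the two chains rules out at most one intact copy.

\begin{observation}\label{obs:reliable}
At least five copies are reliable.
\end{observation}

\begin{lemma}\label{lem:output}
If copy $j$ is reliable, then $o_j=\lambda(z_j)$ for a grid point $z_j$ obtained by rounding each coordinate of $\xi_j=(D_{c_j}(\sv),D_{c_j}(\sv'))$ to a nearest point of $\Gamma$.
\end{lemma}

\begin{proof}
Write $r=r_j$ and $c=c_j$. In this copy, read the value $r$ as true and $-r$ as false. We have $\bar r_j=-r$, and reliability gives $|10s_i\pm10cr|\ge1$. So by~\eqref{eq:gate},
\[
p_{ij}=-r\sgn(rs_i+c),\qquad q_{ij}=-r\sgn(rs_i-c).
\]
These are the truth values of ``$rs_i<-c$'' and ``$rs_i<c$'', and the same holds for $\sv'$. For $a,b\in\{r,-r\}$, the sum $a+b+r$ equals $-r$ if both are false, and equals $r$ or $3r$ otherwise. Hence $G(a+b+r)$ computes NOR correctly, and the copy evaluates $B$ on the digits of $r\sv$ and $r\sv'$. By Lemma~\ref{lem:gray}(a) these decode to $r\xi_j$. Write the grid point to which $B$ rounds $r\xi_j$ as $rz_j$. Since $\Gamma=-\Gamma$, the point $z_j$ is a rounding of $\xi_j$, and the output cells have the values
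\[
o_j=r\,\lambda(rz_j).
\]

If $r=1$ we are done. If $r=-1$, then $\sigma$ changes sign in the open interval $(2,11)$, and this cut is free. At most one other cut is free, so one of the cells $x,y$ has no cut in its interior. The corresponding chain begins with $\pm9$, and by Lemma~\ref{lem:gray}(b) it decodes to $\pm(1-3^{-k})$. By~\eqref{eq:k}, the only nearest point of $\Gamma$ is $\pm1$. So $z_j$ is on the boundary of the grid, and $o_j=-\lambda(-z_j)=\lambda(z_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in PPA is proved in~\cite{FFGZ}. For hardness, by Theorem~\ref{thm:abb} it suffices to recover a solution of $(m,\lambda)$ from $\sigma$. The reliable copies and their points $z_j$ can be computed from $\sigma$ in polynomial time. We show that two of these points form a solution.

Any two of them are close enough. By Lemma~\ref{lem:gray}(c) and~\eqref{eq:k} we have $\|\xi_j-\xi_{j'}\|_\infty<\delta$, and rounding moves each coordinate by at most $\delta/2$. So $\|z_j-z_{j'}\|_\infty$ is less than $2\delta$. Being a multiple of $\delta$, it is at most $\delta$.

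Some two of them have opposite labels. For $e=1,2$, the feedback agent ensures that
\[
|o_{1e}+\cdots+o_{9e}|\le9\eps<1 .
\]
If the labels $\lambda(z_j)$ of the reliable copies all agreed in coordinate $e$, the left-hand side would be at least $5-4=1$, by Observation~\ref{obs:reliable} and Lemma~\ref{lem:output}. So neither coordinate is constant on these labels. But a subset of $\{+1,-1\}^2$ with no opposite pair has at most two elements, and they agree in some coordinate. Hence the labels include an opposite pair.
\end{proof}

\section{Further work}

We chose the constants to be easy to check. It would be interesting to know whether a reduction with two free cuts can reach the bound $1/3$ of~\cite{LXY}. Our argument does not address two questions raised in~\cite{FG19}, namely the hardness of \ns\ with three thieves and that of \dhs\ with coordinates written in unary. For the first, it suggests that a source problem of fixed dimension may be enough.

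\appendix
\section{Membership in PPA}\label{sec:inppa}

We show that \dhs\ is in PPA, using the piecewise-linear Borsuk-Ulam problem.

\begin{theorem}[Deligkas, Fearnley, Melissourgos and Spirakis~\cite{DFMS}]\label{thm:bu}
The following problem is in PPA. The input is an arithmetic circuit for a map $f:\mathbb{R}^{n+1}\to\mathbb{R}^n$, built from rational constants, $+$, $-$, $\min$, $\max$ and multiplication by rational constants. The task is to find a rational vector $h$ with $\|h\|_1=1$ and $f(h)=f(-h)$.
\end{theorem}

Given $P_1,\ldots,P_n$, let $f_i(h)$ be the median of the numbers $\langle h,(p,1)\rangle$ for $p\in P_i$, taking the mean of the two middle numbers when $|P_i|$ is even. A sorting network gives a polynomial-size circuit for $f$ of the kind required. The map $f$ is odd, so the vector $h$ of Theorem~\ref{thm:bu} satisfies $f(h)=0$. Its first $n$ coordinates are not all zero, since otherwise $f_1(h)=h_{n+1}=\pm1$. Hence $\{p:\langle h,(p,1)\rangle=0\}$ is a hyperplane. As every median is zero, each of its open sides contains at most half of every $P_i$.

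\end{document}
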